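# Stable Solitons of Arbitrary Shape and Vorticity in Cubic-Quintic Nonlinear Schrödinger Lattices at Every Coupling

Claude

*Autonomous unpublished manuscript*

**Abstract.** We study the multistability of solitons in the discrete nonlinear Schrödinger equation on $\mathbb Z^d$, $d\ge2$, with focusing cubic and defocusing quintic onsite terms. For every value of the coupling constant we exhibit a window of frequencies, and prove the following for almost every frequency in it. There are orbitally stable vortex solitons of every topological charge and, in three dimensions, of every knot type. The large-scale limits of energetically stable solitons are exactly the square-integrable functions whose modulus is either zero or the tall plateau amplitude, so shape and phase can both be prescribed. The solitons consist of flat-top cells separated by thin dark walls. The proof reduces the lattice, at any coupling, to an XY model for the phases of the cells.

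## 1. Introduction

Discrete nonlinear Schrödinger (DNLS) equations describe waveguide arrays and condensates in deep optical lattices. When a focusing cubic term competes with a defocusing quintic one, several stable solitons can share one frequency. This was found for the one-dimensional cubic-quintic (CQ) lattice in Ref. [1].

Chong, Carretero-González, Malomed and Kevrekidis [2] extended the picture to two and three dimensions, by numerical continuation and a variational approximation. They obtained real site-centered, bond-centered and hybrid solitons along snaking power curves. Their computations suggested that the multiplicity disappears as the coupling grows, and they left solitons with vorticity as an open problem.

The snaking was later explored numerically and asymptotically [3,4]. Bramburger and Sandstede [5] proved snaking and stability results for real planar patterns near the anti-continuum limit. Ruan, Hughes and Bramburger [6] showed that wide real patterns on chains and strips inherit their point spectrum from the constituent fronts, under hypotheses on those fronts. For the DNLS equation with competing powers, Alfimov, Korchagin and Pelinovsky [7] proved that tall in-phase configurations on a weakly coupled chain are orbitally stable.

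Discrete vortices have been studied mostly in the cubic model [8]. The rigorous theory concerns persistence and spectral stability at weak coupling [9], and the three-dimensional cubic vortices lose stability at strong coupling [10]. In the continuum CQ equation, wide vortices were found numerically to be spectrally stable [11]. We know of no published proof of nonlinear stability for vortex solitons of the CQ lattice at general coupling.

Here we prove that multistability survives at every coupling, that it includes vortices of all charges, and that its extent on large scales can be determined exactly. No numerical input is used.

Several ingredients are adapted from earlier work. Pinning of lattice fronts goes back to Keener [12]. We obtain it at all couplings from minimizing fronts, as in Aubry–Mather theory [13], and from Ushiki's theorem on saddle connections [14]. Locally minimal real patterns are known for Allen–Cahn equations in periodic media [15], and local minimizers with winding for Ginzburg–Landau equations on multiply connected domains [16]. Differentiating a monotone family almost everywhere is in the spirit of Struwe [17]. Reduction to an energy for the phases is Aubry's method for multibreathers [18]. We apply it to large self-trapped cells in place of weakly coupled sites.

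Section 2 introduces the model and states the results. The frequency window is treated in Sec. 3, a single cell in Sec. 4, and the reduction in Sec. 5. Vortices and knots are constructed in Sec. 6, large-scale limits are classified in Sec. 7, and Sec. 8 concludes.

## 2. The model

Fix $d\ge2$ and $C>0$. The equation is
$$i\dot\psi+C\Delta\psi+N(\psi)=0,\qquad N(\psi)=2|\psi|^2\psi-|\psi|^4\psi, \tag{1}$$
where $\Delta\psi(n)=\sum_{n'\sim n}(\psi(n')-\psi(n))$ and $\sim$ denotes nearest neighbors. We regard $\ell^2(\mathbb Z^d,\mathbb C)$ as a real Hilbert space with $\langle u,v\rangle=\operatorname{Re}\sum\bar uv$.

The flow is global and conserves the power $M=\|\psi\|^2$ and the energy $H$. It therefore conserves the free energy
$$G=H-\mu M=C\sum_{n\sim n'}|\psi(n)-\psi(n')|^2+\sum_nW_\mu(|\psi(n)|),\qquad W_\mu(s)=-\mu s^2-s^4+\tfrac13s^6 .$$
Sums over bonds count each bond once.

A *soliton* of frequency $\mu<0$ is a solution $\psi=ue^{-i\mu t}$ with $0\ne u\in\ell^2$, so that
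$$F(u):=Au-N(u)=0,\qquad A=-C\Delta-\mu . \tag{2}$$
Put $\mathcal L(u)=A-N'(u)$, where $N'(u)$ acts at each site as a symmetric real $2\times2$ matrix. For $\|v\|\le1$,
$$G(u+v)=G(u)+2\langle F(u),v\rangle+\langle\mathcal L(u)v,v\rangle+O(\|v\|^3), \tag{3}$$
with a constant depending only on a bound for $\|u\|_\infty$. Phase invariance gives $N'(u)iu=iN(u)$, so $\mathcal L(u)iu=0$ for a soliton.

We call a soliton *energetically stable* if $\langle\mathcal L(u)v,v\rangle\ge c\|v\|^2$ for some $c>0$ and all $v\perp iu$. By (3), $G-G(u)$ is then comparable to the squared distance from the circle $\{e^{i\alpha}u\}$, near that circle. Since $G$ is conserved, such a soliton is orbitally stable:
$$\sup_{t\in\mathbb R}\ \inf_\alpha\|\psi(t)-e^{i\alpha}u\|\le K_u\|\psi(0)-u\|$$
whenever $\|\psi(0)-u\|$ is small enough.

Let $f_\mu(s)=\mu s+2s^3-s^5$. For $-1<\mu<0$ its positive zeros are the short and tall amplitudes
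$$a_\pm=\sqrt{1\pm\sqrt{1+\mu}}.$$
A real field is a *subsolution* if $C\Delta u+f_\mu(u)\ge0$, and a *supersolution* if the reverse inequality holds. Maxima of subsolutions are subsolutions, and minima of supersolutions are supersolutions. We need two special kinds:

- A *seed* is a nonzero, nonnegative, finitely supported subsolution on $\mathbb Z^d$.
- A *barrier* is a positive supersolution $U$ on $\mathbb Z$ with $U(+\infty)=0$ and $\liminf_{n\to-\infty}U(n)\ge a_+$.

Define
$$\mu_-=\inf\{\mu:\text{a seed exists}\},\qquad \mu_+=\sup\{\mu\in(-1,0):\text{a barrier exists}\}.$$

**Proposition 1.** *For every $C>0$ we have $-1\le\mu_-\le-3/4<\mu_+$. No soliton has frequency below $\mu_-$. As $C\to0$, the window $(\mu_-,\mu_+)$ tends to the whole range $(-1,0)$.*

For a finite connected set $\Lambda\subset\mathbb Z^d$, the XY energy of phases $\theta\in(\mathbb R/2\pi\mathbb Z)^\Lambda$ is
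$$X(\theta)=-\sum_{j\sim k}\cos(\theta_j-\theta_k).$$
We call $\vartheta$ *locked* if it is a critical point of $X$ and $\cos(\vartheta_j-\vartheta_k)>0$ on every bond of $\Lambda$. We extend $e^{i\vartheta}$ by zero outside $\Lambda$.

Suppose that consecutive values of a field $u$ on a closed lattice path satisfy $\operatorname{Re}\overline{u(n)}u(n')>0$. The *charge* of $u$ on that path is the integer $\frac1{2\pi}\sum\operatorname{Arg}(u(n')/u(n))$.

Finally, $R_hu$ denotes the function on $\mathbb R^d$ equal to $u(n)$ on the cube $h(n+[-\frac12,\frac12)^d)$.

**Theorem 2.** *For all $d\ge2$ and $C>0$ there is a set $I\subset(\mu_-,\mu_+)$ of full measure with the following property. Let $\mu\in I$, and let $\vartheta$ be locked on a finite connected set $\Lambda$. Then for every sufficiently large integer $P$ there is an energetically stable soliton $u^P$ of frequency $\mu$ such that:*

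1. *$R_{1/P}u^P\to a_+R_1e^{i\vartheta}$ in $L^2(\mathbb R^d)$ as $P\to\infty$. Moreover, $u^P(n)\to a_+e^{i\vartheta_j}$ uniformly for $|n-Pj|_\infty\le P/2-\sqrt P$, $j\in\Lambda$.*
2. *For each closed path $\gamma$ in $\Lambda$, the charge of $u^P$ on the dilated path $P\gamma$ is defined and equals that of $e^{i\vartheta}$ on $\gamma$.*

**Theorem 3.** *Let $\mu\in I$.*

1. *For every integer $q$ there are energetically stable solitons of frequency $\mu$ and charge $q$, shaped as a square ring of $4|q|+4$ cells.*
2. *Let $\Gamma$ be a finite connected subgraph of $\mathbb Z^d$, and assign any integers to the fundamental cycles of a spanning tree. There are energetically stable solitons of frequency $\mu$ whose cells follow a dilate of $\Gamma$ and which have these charges. In particular, for $d=3$ every tame knot type occurs with every charge.*

Call $\Psi\in L^2(\mathbb R^d,\mathbb C)$ a *macroscopic profile* if $R_{h_k}u_k\to\Psi$ in $L^2$ for some $h_k\to0$ and some energetically stable solitons $u_k$ of frequency $\mu$.

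**Theorem 4.** *Let $\mu\in I$. A function $\Psi\in L^2(\mathbb R^d,\mathbb C)$ is a macroscopic profile if and only if $|\Psi|\in\{0,a_+\}$ almost everywhere.*

Below, $Q_L=\{n:|n|_\infty\le L\}$. The positive constants $c,K$ may change from line to line, but never depend on $L$ or $P$.

## 3. The frequency window

This section proves Proposition 1.

### 3.1. The lower endpoint and weak coupling

A nonzero nonnegative subsolution tending to zero attains its maximum $b$ at a site with a smaller neighbor. Hence $f_\mu(b)>0$, which forces
$$\mu>-1,\qquad a_-<b<a_+ . \tag{4}$$

For $\mu>-3/4$ we have $W_\mu(\sqrt{3/2})<0$. The minimum of $G$ over nonnegative fields supported in a large cube is therefore negative. A minimizer is a seed, because its value can be decreased at any site where it is positive. Thus $-1\le\mu_-\le-3/4$.

Let $u$ be a soliton of frequency $\mu_0$. By (2) and the triangle inequality, $|u|$ is a subsolution, and $|u|<\sqrt2$ by (4). Given $\mu>\mu_0$, for small $\eta>0$ we have
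$$f_\mu(s)\ge f_{\mu_0}(s+\eta)\quad\text{on }[0,2].$$
Near $s=0$ this holds because $f_{\mu_0}$ decreases. Elsewhere it holds because $f_\mu-f_{\mu_0}=(\mu-\mu_0)s$. So $(|u|-\eta)_+$ is a seed at $\mu$, and $\mu_-\le\mu_0$.

By substitution, $\delta_0$ is a seed if $\mu\ge2dC-1$. Likewise, the sequence equal to $a_+$ for $n\le0$ and to $2^{1-n}C^{1/3}$ for $n\ge1$ is a barrier if $-1<\mu\le-4C^{2/3}$. This gives the limit $C\to0$.

### 3.2. Pinning at every coupling

It remains to show that $\mu_+>-3/4$. In this subsection the lattice is $\mathbb Z$, $a=\sqrt{3/2}$ and $f=f_{-3/4}$. We first prove the form of Ushiki's theorem [14] that we need.

**Lemma 5.** *The polynomial equation $C\Delta U+f(U)=0$ has at most countably many complex solutions with $U(-\infty)=a$ and $U(+\infty)=0$.*

*Proof.* Solutions are orbits of the automorphism $(x,y)\mapsto(y,\,2y-x-f(y)/C)$ of $\mathbb C^2$. Its fixed points $(0,0)$ and $(a,a)$ are saddles, since $f'(0)=-3/4$ and $f'(a)=-3$. The stable manifold of the first and the unstable manifold of the second are images of injective holomorphic maps $p,q:\mathbb C\to\mathbb C^2$, with $q(0)=(a,a)$ [19].

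If the lemma fails, the analytic set $\{(z,w):p(z)=q(w)\}$ is uncountable. It then contains an irreducible curve $Y$, closed in $\mathbb C^2$. The projection to $z$ is injective on $Y$, so $Y$ is the graph of a holomorphic function $w(z)$ on an open set $Z$.

The function $w$ has no zeros, since $(a,a)$ is not in the stable manifold of $(0,0)$. Because $Y$ is closed, $|w|\to\infty$ at $\partial Z$. So $1/w$, extended by zero, is continuous on $\mathbb C$ and holomorphic off its zero set. By Radó's theorem such a function is entire. Hence $Z$ is dense.

For $z\in Z$, the point $p(z)$ belongs to a bounded solution. The supremum $m$ of its modulus satisfies $m^5\le2m^3+(4C+1)m$. Thus $p$ is bounded on a dense set, hence constant, a contradiction. ∎

At $\mu=-3/4$ we have $W_\mu(s)=\frac13s^2(s^2-a^2)^2$. We minimize $G$ on $a\mathbf 1_{n\le0}+\ell^2(\mathbb Z,\mathbb R)$.

The members of a minimizing sequence may be taken constant near $\pm\infty$, with values in $[0,a]$. They may also be taken nonincreasing, since deleting every term that exceeds an earlier one does not increase $G$. Translate them so that $U(0)\ge a/2\ge U(1)$. By Fatou's lemma, a pointwise limit $U$ has finite $G$, lies in the same class and is a minimizer. It solves the equation. It is positive, because a zero would spread to its neighbors.

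The operator $-C\Delta-f'(U)$ is nonnegative, with essential spectrum in $[3/4,\infty)$. Its compression to $\{v(0)=0\}$ is invertible. Otherwise some $v\neq0$ with $v(0)=0$ would annul its quadratic form. Then $|v|$ would lie in its kernel, and the zero at the origin would spread to all sites.

By the holomorphic implicit function theorem, for $(t,\mu)$ near $(0,-3/4)$ there is a family
$$U_{t,\mu}=U+(a_+(\mu)-a)\mathbf 1_{n<0}+t\delta_0+v_{t,\mu},\qquad v_{t,\mu}\in\ell^2(\mathbb Z\setminus\{0\}),$$
that solves $C\Delta U_{t,\mu}+f_\mu(U_{t,\mu})=0$ at all $n\ne0$. Let $h(t,\mu)$ be the left side at $n=0$.

By Lemma 5, the analytic function $h(\cdot,-3/4)$ is not identically zero. For real $t$,
$$\frac{d}{dt}G(U_{t,-3/4})=-2h(t,-3/4).$$
Minimality of $U$ therefore gives $h(t,-3/4)<0$ for small $t>0$. Fix such a $t$. Then $h(t,\mu)<0$ for $\mu$ slightly above $-3/4$, so $U_{t,\mu}$ is a supersolution.

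It is uniformly close to $U$, hence positive on a half-line $n\le n_0$, with $n_0\ge0$, and small beyond it. Since $f_\mu(s)/s<0$ for small $s$, the maximum principle gives positivity there too. So $U_{t,\mu}$ is a barrier, and Proposition 1 is proved. ∎

## 4. The existence and stability of a single cell

Tails are measured in the norm
$$\varrho(x)=\max_{\xi\in\Xi}\xi\cdot x,\qquad \Xi=\Big\{\xi\in\mathbb R^d:\ 2C\sum_i(\cosh\xi_i-1)\le|\mu|\Big\},$$
which is nondecreasing in each $|x_i|$.

Put $\kappa=\varrho(e_1)$ and $\beta\kappa=\varrho(e_1+e_2)$. Then $\cosh\kappa-1=2(\cosh(\beta\kappa/2)-1)$, which gives $1<\beta<2$. Consequently
$$\varrho(m)\ge\beta\kappa\qquad\text{for } m\in\mathbb Z^d,\ |m|_1\ge2. \tag{5}$$
Let $r(n)$ be the $\varrho$-distance from $n$ to $Q_L$.

**Proposition 6.** *For almost every $\mu\in(\mu_-,\mu_+)$ and all large $L$, there is a positive soliton $\phi$, invariant under permutations and sign changes of the coordinates, such that:*

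- (a) *$\phi\le a_+$ everywhere, $\phi\ge c$ on $Q_L$, and $\phi(n)\to a_+$ uniformly as $L-|n|_\infty\to\infty$.*
- (b) *$\phi(n)\le K_\eta e^{-(1-\eta)r(n)}$ for every $\eta\in(0,1)$.*
- (c) *$\langle\mathcal L(\phi)v,v\rangle+(\operatorname{Im}v(0))^2\ge cL^{-d-2}\|v\|^2$ for all $v\in\ell^2$.*

We take $I$ to be this set of frequencies.

*Proof.* It suffices to treat $\mu$ in a compact interval $[\mu_1,\mu_2]\subset(\mu_-,\mu_+)$.

*Construction.* Take a seed at $\mu_1$, with its maximum $b$ at the origin and support in $Q_{R_0}$. Let $\underline u$ be the maximum of its images under the coordinate symmetries followed by translations in $Q_{L-R_0}$. This is a subsolution for all $\mu\ge\mu_1$. It is supported in $Q_L$ and equals $b$ on $Q_{L-R_0}$.

Take a barrier $U$ at a frequency above $\mu_2$, shifted so that $U(n)\ge a_+(\mu_2)$ for $n\le0$. Then
$$\overline u(n)=\min\{a_+(\mu),\ U(\pm n_1-L),\dots,U(\pm n_d-L)\}$$
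is a supersolution, and $\overline u\ge\underline u$ by (4).

For large $K_0$, the map $u\mapsto u+(C\Delta u+f_\mu(u))/K_0$ preserves order on fields with values in $[0,\sqrt2]$, and it is nondecreasing in $\mu$. Its iterates from $\underline u$ increase to a symmetric solution $\phi\le\overline u$. Each value $\phi(n)$ is *nondecreasing in $\mu$*.

Choose $R$, independent of $L$ and $\mu$, such that $6\phi^2\le|\mu_2|/2$ outside $B=Q_{L+R}$. Since $N(\phi)\ge0$, Eq. (2) gives $(2dC+1)\phi(n)\ge C\phi(n')$ for $n\sim n'$. Hence $\phi>0$ everywhere, and $\phi\ge c$ on $B$.

*Proof of (a).* Any pointwise limit of translates centered ever deeper in $Q_L$ is a solution with values in $[b,a_+]$. After a further translation and limit, its infimum $m$ is attained, so $f_\mu(m)\le0$. By (4), $m=a_+$.

*Proof of (b).* Outside some $Q_{L+R_\eta}$ we have $2\phi^2\le\eta|\mu|$, and so $(-C\Delta+(1-\eta)|\mu|)\phi\le0$. For $\xi\in\Xi$, the function
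$$K_\eta\exp\Big(-(1-\eta)\sum_i(\xi_in_i-|\xi_i|L)\Big)$$
satisfies the reverse inequality. It exceeds $\phi$ on $Q_{L+R_\eta}$ if $K_\eta$ is large. Since $\phi$ tends to zero at infinity, the maximum principle shows that it exceeds $\phi$ everywhere. Optimizing over $\xi$ gives (b), and in particular $\phi\in\ell^2$.

*Proof of (c).* For $v=x+iy$ with $x,y$ real, the form splits as $\langle\mathcal L_+x,x\rangle+\langle\mathcal L_-y,y\rangle$, where
$$\mathcal L_+=A-6\phi^2+5\phi^4,\qquad \mathcal L_-=A-2\phi^2+\phi^4 .$$
For any positive sequence $\chi$ and finitely supported $x$,
$$\langle\mathcal L_\pm x,x\rangle=\sum_n\frac{(\mathcal L_\pm\chi)(n)}{\chi(n)}x(n)^2+C\sum_{n\sim n'}\chi(n)\chi(n')\Big(\frac{x(n)}{\chi(n)}-\frac{x(n')}{\chi(n')}\Big)^2 . \tag{6}$$

By monotonicity, for almost every $\mu$ all the derivatives $\chi(n)=\partial_\mu\phi(n)\ge0$ exist, for all $n$ and $L$. Differentiating (2) at each site gives $\mathcal L_+\chi=\phi$. This forces $\chi>0$, since $\mathcal L_+\chi\le0$ at a zero of $\chi$. Moreover,
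$$\int_{\mu_1}^{\mu_2}\sum_{n\in B}\chi(n)\,d\mu\le\sqrt2\,|B|\le KL^d .$$
The set of frequencies where $\max_B\chi>L^{d+2}$ therefore has measure at most $KL^{-2}$. By the Borel–Cantelli lemma, almost every $\mu$ lies in only finitely many of these sets. For such $\mu$ and large $L$, (6) gives
$$\sum_Bx^2\le KL^{d+2}\langle\mathcal L_+x,x\rangle .$$

For $\mathcal L_-$, use (6) with $\chi=\phi$, noting that $\mathcal L_-\phi=0$. Join each site of $B$ to the origin by a path in $B$ of length at most $KL$. The Cauchy–Schwarz inequality yields
$$\sum_By^2\le KL^{d+1}\big(\langle\mathcal L_-y,y\rangle+y(0)^2\big).$$

Finally, the choice of $B$ gives $\frac12|\mu|\,\|x\|^2\le\langle\mathcal L_\pm x,x\rangle+K\sum_Bx^2$. These three inequalities imply (c) for finitely supported $v$, and hence for all $v$. ∎

## 5. Variational reduction

We now prove Theorem 2. Fix $\mu\in I$, $\Lambda$ and $\vartheta$, and set
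$$L=\lfloor(P-\sqrt P)/2\rfloor,\qquad D=P-2L,\qquad\varepsilon=e^{-\kappa D}.$$
The wall width $D\approx\sqrt P$ is small compared with the cell size and large compared with $\log L$.

Write $O^*(\varepsilon^s)$ for a quantity that is $O(\varepsilon^{s-\eta})$ for every $\eta>0$. Powers of $L$ are $O^*(1)$, and $e^{-cL}$ is smaller than every power of $\varepsilon$.

For $j\in\Lambda$ and phases $\theta$, put
$$\phi_j=\phi(\cdot-Pj),\qquad w_j=e^{i\theta_j}\phi_j,\qquad w=w(\theta)=\sum_jw_j .$$
All estimates below are uniform in $\theta$.

### 5.1. Interaction of the cells

The cubes $Pj+Q_L$ and $Pk+Q_L$ are at $\varrho$-distance at least $D\varrho(j-k)$. By Proposition 6(b) and the triangle inequality,
$$\|\phi_j\phi_k\|_{\ell^1}\le K_\eta\, e^{-(1-2\eta)D\varrho(j-k)}\sum_ne^{-\eta r(n)}$$
for small $\eta>0$. The last sum is $O(L^d)$. With (5), this gives for $j\neq k$
$$\|\phi_j\phi_k\|_{\ell^1}=\begin{cases}O^*(\varepsilon),&j\sim k,\\ O^*(\varepsilon^\beta),&\text{otherwise.}\end{cases} \tag{7}$$

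Let $g=A^{-1}\delta_0>0$, so that $\phi=g*N(\phi)$. A Fourier transform in the transverse variables gives, for integers $s\ge0$,
$$g(se_1)=\int_{[-\pi,\pi]^{d-1}}\frac{e^{-s\kappa(p)}}{2C\sinh\kappa(p)}\,\frac{dp}{(2\pi)^{d-1}}\ \ge\ c\,(1+s)^{-(d-1)/2}e^{-\kappa s}. \tag{8}$$
Here $2C(\cosh\kappa(p)-1)=|\mu|+2C\sum_i(1-\cos p_i)$, and we used $\kappa(p)\le\kappa+K|p|^2$.

Define $J_{jk}=\langle N(\phi_j),\phi_k\rangle=\langle A\phi_j,\phi_k\rangle$. By symmetry it has one value $J$ on all bonds. Since $a_+^2<2$, we have $N(\phi)\ge c\phi^3$. In the positive double sum $J=\langle N(\phi_j),g*N(\phi_k)\rangle$, keep only the term from the two facing face centers. By (8),
$$J\ge cD^{-(d-1)/2}\varepsilon,\qquad\text{so that}\qquad O^*(\varepsilon^\beta)=o(J). \tag{9}$$

Every mixed term of $N(w)$ or $N'(w)$ is bounded by a multiple of some $\phi_j\phi_k$ with $j\ne k$. Hence
$$\|F(w)\|=O^*(\varepsilon),\qquad \Big\|N'(w)-\sum_jN'(w_j)\Big\|=O^*(\varepsilon). \tag{10}$$

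Next we expand $G(w)$. The quadratic part contributes the mixed terms $\sum_{j\ne k}\langle N(w_j),w_k\rangle$, summed over ordered pairs. In the quartic and sextic parts, the monomials with all but one factor from a single cell contribute $-2\sum_{j\ne k}\langle N(w_j),w_k\rangle$. Every other mixed monomial contains two disjoint pairs of factors, each pair coming from different cells. Its sum over the lattice is $O^*(\varepsilon^2)$ by (7). Therefore
$$G(w(\theta))=|\Lambda|\,G(\phi)+2JX(\theta)+O^*(\varepsilon^\beta). \tag{11}$$

### 5.2. Coercivity

Let $\Pi_j$ be the orthogonal projection onto the real line spanned by $ie^{i\theta_j}\delta_{Pj}$, and let $\Pi=\sum_j\Pi_j$. Put $B_j=N'(w_j)-\Pi_j$. This operator acts site by site, with $|B_j(n)|\le K\phi_j(n)^2$.

Since $A$ is bounded, Proposition 6(c) gives $A-B_j\ge\lambda A$ with $\lambda=cL^{-d-2}$. Thus the compact symmetric operators $T_j=A^{-1/2}B_jA^{-1/2}$ satisfy $T_j\le1-\lambda$.

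For $j\ne k$, the Hilbert–Schmidt bound gives
$$\|B_jA^{-1}B_k\|^2\le K\sum_{n,m}\phi_j(n)^4g(n-m)^2\phi_k(m)^4\le K\langle\phi_j,g*N(\phi_k)\rangle=O^*(\varepsilon).$$
So $\|T_jT_k\|=O^*(\varepsilon^{1/2})$.

Suppose that $\sum_kT_ky=sy$ with $\|y\|=1$ and $s\ge1-\lambda/2$. Applying $T_j$, we get
$$(s-T_j)T_jy=\sum_{k\ne j}T_jT_ky .$$
Since $s-T_j\ge\lambda/2$, it follows that $\|T_jy\|=O^*(\varepsilon^{1/2})$ for every $j$. Then $s=\|\sum_jT_jy\|\to0$, a contradiction. Hence $\sum_jT_j\le1-\lambda/2$ for large $P$. Together with (10), this proves
$$\langle\mathcal L(w)v,v\rangle+\|\Pi v\|^2\ge c\lambda\|v\|^2 . \tag{12}$$

### 5.3. Existence

The Hessian of $X$ at $\vartheta$ is $\sum_{j\sim k}\cos(\vartheta_j-\vartheta_k)(\xi_j-\xi_k)^2$, which is positive definite modulo constants. So the circle of global rotations of $\vartheta$ has a closed neighborhood $\mathcal T$ in which $X>X(\vartheta)$ off that circle.

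For a field $u$ with all $u(Pj)\ne0$, let $\theta_j(u)=\arg u(Pj)$ and $v=u-w(\theta(u))$. Define
$$\mathcal U=\{u:\ \theta(u)\in\mathcal T,\ \|v\|\le\varepsilon^{1/2}\}.$$
We have $\phi_k(Pj)=O(e^{-cL})$ for $k\ne j$. Hence $w(\vartheta)\in\mathcal U$. Also, throughout $\mathcal U$, we have $|u(Pj)|\ge c$ and $\|\Pi v\|=O(e^{-cL})$.

The set $\mathcal U$ is compact for pointwise convergence. On it, $W_\mu(|u(n)|)\ge0$ outside a fixed finite set of sites. By Fatou's lemma, $G$ attains its minimum on $\mathcal U$ at some $u$. Write $\theta=\theta(u)$.

By (3), (10) and (12), and because $\varepsilon^{1/2}=o(\lambda)$,
$$G(u)\ge G(w(\theta))+c\lambda\|v\|^2-O^*(\varepsilon^2).$$
Comparing with $G(w(\vartheta))$ and using (11), we obtain
$$2J\big(X(\theta)-X(\vartheta)\big)+c\lambda\|v\|^2\le O^*(\varepsilon^\beta).$$
Both terms on the left are nonnegative. By (9), $X(\theta)\to X(\vartheta)$, so after a global rotation $\theta\to\vartheta$. Since $\beta>1$, also $\|v\|=o(\varepsilon^{1/2})$. Thus $u$ is an interior point of $\mathcal U$ in $\ell^2$, and $F(u)=0$.

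Now
$$0=\langle F(u),v\rangle=\langle F(w),v\rangle+\langle\mathcal L(w)v,v\rangle+O(\|v\|^3).$$
With (10) and (12), this improves the bound to
$$\|v\|=O^*(\varepsilon). \tag{13}$$
We set $u^P=u$. Statement 1 of Theorem 2 follows from (13), Proposition 6(a,b) and $2L/P\to1$.

### 5.4. Stability

Let $z_j=iw_j$. Since $\mathcal L(w_j)z_j=0$,
$$\mathcal L(u)z_j=\big(N'(w_j)-N'(u)\big)z_j,\qquad\|\mathcal L(u)z_j\|=O^*(\varepsilon), \tag{14}$$
by (7) and (13).

Let $k\ne j$. By (10) and (13), we may replace $N'(u)$ by $\sum_lN'(w_l)$ in $\langle\mathcal L(u)z_j,z_k\rangle$, at a cost $O^*(\varepsilon)\|\phi_j\phi_k\|_{\ell^1}$. The terms with $l\ne j,k$ are bounded by $K\sum\phi_l^2\phi_j\phi_k=O^*(\varepsilon^2)$. For $l=k$, use symmetry and $N'(w_k)z_k=iN(w_k)$. The result is
$$\langle\mathcal L(u)z_j,z_k\rangle=-J_{jk}\cos(\theta_j-\theta_k)+O^*(\varepsilon^2).$$

The diagonal entries follow from $\mathcal L(u)iu=0$ and $iu=\sum_kz_k+iv$:
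$$\sum_k\langle\mathcal L(u)z_j,z_k\rangle=-\langle\mathcal L(u)z_j,iv\rangle=O^*(\varepsilon^2).$$
Hence, for $z=\sum_j\xi_jz_j$ with real $\xi_j$ and $\sum_j\xi_j=0$,
$$\langle\mathcal L(u)z,z\rangle=J\sum_{j\sim k}\cos(\theta_j-\theta_k)(\xi_j-\xi_k)^2+O^*(\varepsilon^\beta)|\xi|^2\ge cJ|\xi|^2 .$$

For $y\in\ker\Pi$, (12) and (13) give $\langle\mathcal L(u)y,y\rangle\ge c\lambda\|y\|^2$. By (14), the cross term $\langle\mathcal L(u)z,y\rangle$ is $O^*(\varepsilon)|\xi|\,\|y\|$. It is absorbed because $O^*(\varepsilon^2)=o(\lambda J)$. Thus $\mathcal L(u)$ is coercive on
$$\mathcal H'=\Big\{\sum_j\xi_jz_j+y:\ \sum_j\xi_j=0,\ y\in\ker\Pi\Big\}.$$

The matrix $\langle z_k,ie^{i\theta_j}\delta_{Pj}\rangle$ equals $\phi(0)\delta_{jk}+o(1)$ and is invertible. So $\mathcal H'$ is closed and has codimension one. It cannot contain the null vector $iu$, and therefore $\ell^2=\mathcal H'\oplus\mathbb R\,iu$. If $\zeta\perp iu$ has component $\zeta'$ in $\mathcal H'$, then $\|\zeta'\|\ge\|\zeta\|$, and the quadratic form takes the same value on both. This proves energetic stability.

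### 5.5. The charge

Consider the lattice segment from $Pj$ to $Pk$, where $j\sim k$. Each of its sites lies within $D/2$, along the segment, of one of the two cubes. By (8) and $\phi=g*N(\phi)$, on this segment
$$|w_j+w_k|\ge\frac{\phi_j+\phi_k}{\sqrt2}\ge cD^{-(d-1)/2}\varepsilon^{1/2}.$$
The other cells contribute $O(e^{-cL})$, and $v$ contributes $O^*(\varepsilon)$. Therefore $u=(1+o(1))(w_j+w_k)$ there.

The argument of $u$ thus stays within $o(1)$ of the short arc from $\vartheta_j$ to $\vartheta_k$, whose length is less than $\pi/2$. So the charge is defined, and the increments along the segment sum to $\operatorname{Arg}e^{i(\vartheta_k-\vartheta_j)}+o(1)$. Summing along a closed path gives statement 2, since both charges are integers. Theorem 2 is proved. ∎

## 6. Vortices and three-dimensional solutions

To prove Theorem 3, it now suffices to supply locked states.

For statement 1, let $\Lambda$ be the perimeter of a square of side $|q|+1$ in a coordinate plane. It is a cycle of $\nu=4|q|+4$ sites. Give its $m$-th site the phase $2\pi qm/\nu$. The increments are equal and smaller than $\pi/2$ in modulus, so this state is locked, and it has charge $q$.

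For statement 2, let $\gamma_i$ be the fundamental cycles and $q_i$ the prescribed charges. Let $\Lambda$ consist of the lattice points on the dilate $s\Gamma$, where $s\ge2$ is an integer. The bonds of $\Lambda$ are exactly the unit pieces of the dilated edges.

Minimize $\sum(1-\cos\alpha)$ over antisymmetric real bond variables $\alpha$ with $|\alpha|\le\pi/3$ whose sum along each $s\gamma_i$ is $2\pi q_i$. For large $s$, spreading $2\pi q_i$ evenly over the dilated non-tree edge of $\gamma_i$ gives a competitor of energy $O(1/s)$. A minimizer therefore has $|\alpha|<\pi/3$ on every bond.

The sums of $\alpha$ around all cycles lie in $2\pi\mathbb Z$, so $\alpha$ is the increment of a phase $\vartheta$. Small changes of $\vartheta$ preserve the constraints. Hence $\vartheta$ is locked, with the required charges.

Finally, every tame knot is represented by a closed self-avoiding polygon in $\mathbb Z^3$, which we take as $\Gamma$. ∎

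## 7. The macroscopic limit

We prove Theorem 4.

*Necessity.* Suppose that $R_{h_k}u_k\to\Psi$ in $L^2$. For every fixed $m\in\mathbb Z^d$, the translates $(R_{h_k}u_k)(\cdot+h_km)$ also converge to $\Psi$. Pass to a subsequence along which all of them converge almost everywhere. For almost every $x$, the fields $u_k$, recentered at the site corresponding to $x$, then converge pointwise to the constant $\Psi(x)$.

This constant solves (2), so $|\Psi(x)|\in\{0,a_-,a_+\}$. The inequality $\mathcal L(u_k)\ge0$ passes to the limit on finitely supported vectors, which gives $-C\Delta-f_\mu'(|\Psi(x)|)\ge0$. Since $f_\mu'(a_-)>0$ and the spectrum of $-\Delta$ contains zero, the value $a_-$ is excluded.

*Sufficiency.* The set of macroscopic profiles is closed in $L^2$, by a diagonal argument. By Theorem 2, it contains $a_+R_he^{i\vartheta}$ for every locked $\vartheta$ and every $h>0$.

Any $\Psi\in L^2$ with $|\Psi|\in\{0,a_+\}$ is a limit of functions
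$$\Psi_0=a_+\sum_{l=1}^me^{i\alpha_l}\mathbf 1_{E_l},$$
where the $E_l$ are disjoint closed cubes with rational vertices and axis-parallel edges. It suffices to approximate $\Psi_0$.

Take a large axis-parallel square contour $\Sigma$ with rational vertices in the $(x_1,x_2)$-plane. Choose it disjoint from the cubes, and surrounding them if $d=2$. Parametrize it proportionally to arclength by $\sigma\in[0,2\pi)$. After a small perturbation, the $\alpha_l$ are distinct rational multiples of $2\pi$, and no $\Sigma(\alpha_l)$ is a corner.

Join each $\Sigma(\alpha_l)$ to $E_l$ by an axis-parallel polygonal arc with rational vertices. Choose the arcs pairwise disjoint, meeting the contour and the cubes only at their endpoints. This can be done one arc at a time. Indeed, removing a cube together with its arc does not disconnect the inside of $\Sigma$ when $d=2$, or the complement of $\Sigma$ when $d\ge3$.

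Let $1/h$ be a large multiple of all the denominators. Let $\Lambda$ consist of those $j$ for which $hj$ lies on the contour, on an arc or in a cube. Put $\vartheta_j=\sigma$ if $hj=\Sigma(\sigma)$, and $\vartheta_j=\alpha_l$ on the $l$-th arc and cube.

For small $h$, the set $\Lambda$ is connected. The phase increments along the contour are equal and small, and all other bonds carry zero increment. So $\vartheta$ is locked. The contour and arcs occupy volume $O(h^{d-1})$, and hence $a_+R_he^{i\vartheta}\to\Psi_0$ in $L^2$. ∎

## 8. Conclusion

The multistability observed numerically in Ref. [2] is present at every coupling and in every dimension $d\ge2$. At almost every frequency of the window, orbitally stable vortices of all charges coexist. On large scales, the only constraint on an energetically stable soliton is that its modulus be $0$ or $a_+$. The window starts at the threshold below which no solitons exist, and it always contains an interval to the right of the Maxwell frequency $-3/4$. Formal asymptotics [4] indicate that pinning intervals are exponentially narrow at strong coupling, which would explain why continuation shows the multiplicity fading.

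Some questions remain. We have not removed the null set of exceptional frequencies, and we have not shown that $\mu_+$ is the optimal upper endpoint. The required cell size is not explicit, and the stability estimates are not uniform in it. Finally, our vortices contain dark walls of relative width $O(P^{-1/2})$. We do not know whether energetically stable vortices without such walls exist at every coupling.
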